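\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{{\mathcal R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\hword}{{\mathcal H}_{\rm word}}
\newcommand{\hkword}{{\mathcal H}_{k\text{-}{\rm word}}}
\newcommand{\dn}{{\downarrow}}

\title{The maximum representation number of a word-representable graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that every word-representable graph on $n\geq 4$ vertices is represented by a word with $\lfloor n/2\rfloor$ copies of each letter. The bound is attained for every odd $n$.

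This proves the conjecture of Akg\"un, Gent, Kitaev and Zantema that a crown graph with an apex has the largest representation number among word-representable graphs of its order. The result is an analogue, for all word-representable graphs, of Hiraguchi's inequality for the dimension of a poset.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Word representation of graphs}
Two letters \emph{alternate} in a word if, after all other letters are deleted, no two equal letters are consecutive. A word that uses every letter of $V$ \emph{represents} the graph $G=(V,E)$ if the alternating pairs are exactly the edges. The graph is \emph{$k$-word-representable} if it is represented by a \emph{$k$-uniform} word, one with $k$ copies of each letter. Kitaev and Pyatkin~\cite{KP} showed that every word-representable graph is $k$-word-representable for all large enough $k$. The least such $k$ is the \emph{representation number} $\RR(G)$, and every $k\geq\RR(G)$ works.

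Let $\hword$ and $\hkword$ denote the hereditary properties of being word-representable and $k$-word-representable. Kitaev and Martin~\cite{KM} proved that their edit distance functions are $\min\{p/3,1-p\}$ and, for every fixed $k\geq2$, $\min\{p,1-p\}$. The difference arises because some bipartite graphs have representation number greater than $k$. We address the underlying extremal problem: how large must $k$ be for the two properties to have the same $n$-vertex members?

\subsection{Comparability graphs}
Suppose that an apex (a vertex adjacent to all others) is added to the comparability graph of a poset. The representation number of the resulting graph is the dimension of the poset~\cite{HKP}. Hiraguchi~\cite{Hir} proved that a poset with $n\geq4$ elements has dimension at most $n/2$. Equality holds for the poset whose comparability graph is the \emph{crown graph} $H_{m,m}$, that is, $K_{m,m}$ without a perfect matching. Let $G_m$ denote $H_{m,m}$ together with an apex.

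\subsection{The maximum representation number}
Halld\'orsson, Kitaev and Pyatkin asked for the largest representation number of a word-representable graph on $n$ vertices, and determined it up to a factor of about $4$.

\begin{theorem}[Halld\'orsson--Kitaev--Pyatkin~\cite{HKP}]\label{thm:HKP}
Every word-representable graph $G$ on $n\geq3$ vertices satisfies $\RR(G)\leq 2n-4$. For $m\geq2$, the $(2m+1)$-vertex graph $G_m$ satisfies $\RR(G_m)=m$.
\end{theorem}

\begin{conjecture}[see Akg\"un--Gent--Kitaev--Zantema~\cite{AGKZ}]\label{conj:main}
For $m\geq2$, no word-representable graph on $2m+1$ vertices has a larger representation number than $G_m$.
\end{conjecture}

In~\cite{AGKZ} the conjecture was deduced for comparability graphs from Hiraguchi's inequality, and was checked by computer for graphs on at most $9$ vertices. That search also found a second extremal graph on $9$ vertices, which led its authors to doubt the conjecture. The corresponding problem for bipartite graphs was solved by Colbrook and Drysdale~\cite{CD}, who showed that the crown graphs are extremal. Their representation numbers had been found in~\cite{GKP}. For other recent bounds on representation numbers, see Hefty, Horn, Muir and Owens~\cite{HHMO}.

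We prove Conjecture~\ref{conj:main}.

\begin{theorem}\label{thm:main}
If $G$ is a word-representable graph on $n\geq4$ vertices, then $\RR(G)\leq\lfloor n/2\rfloor$.
\end{theorem}

Together with Theorem~\ref{thm:HKP}, this gives the following.

\begin{corollary}
The maximum representation number of a word-representable graph on $n\geq5$ vertices is $(n-1)/2$ if $n$ is odd, and is $n/2-1$ or $n/2$ if $n$ is even. For $k\geq2$, the properties $\hword$ and $\hkword$ agree on graphs with at most $2k+1$ vertices and differ on graphs with $2k+3$ vertices.
\end{corollary}

Two known results dispose of exceptional cases in the proof. A graph is \emph{split} if its vertex set is the union of a clique and an independent set.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(a)]
\item {\rm(See \cite[Table 1]{AGKZ}.)} Every connected graph on at most $5$ vertices has representation number at most $2$.
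\item {\rm(Dwary--Mozhui--Krishna~\cite{DMK}.)} Every word-representable split graph has representation number at most $3$.
\end{enumerate}
\end{theorem}

\section{Techniques for bounding the representation number}
\label{sec:tech}

We regard a uniform word as a periodic linear extension of an infinite poset. Posets of this kind are closely related to the toric posets of Develin, Macauley and Reiner~\cite{DMR} and the affine posets of Galashin~\cite{Gal}. Our ``low states'' adapt the classical device of placing a chain as low as possible in a linear extension; see~\cite{Tro}. The main task will be to provide low states for two vertices while adding only one copy of each letter.

Throughout this section, $\Gamma$ is a connected graph on a vertex set $V$ with $|V|\geq2$.

\subsection{Periodic orders}
An element $x=(v,i)$ of $V\times\ZZ$ is a \emph{lift} of $v$. We write $x+j=(v,i+j)$, and we translate sets in the same way.

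\begin{definition}
A \emph{periodic order} for $\Gamma$ is a translation-invariant partial order on $V\times\ZZ$ with the following properties.
\begin{enumerate}[(i)]
\item Two distinct vertices are adjacent if and only if they have lifts $x,y$ with $x<y<x+1$. Such a relation $x<y$ is called a \emph{step}.
\item Whenever $x<y$, there is a path of steps from $x$ to $y$.
\end{enumerate}
\end{definition}

If $x<y$ is a step, then so is $y<x+1$. Thus the lifts of the two ends of an edge form a chain in which they alternate. We call its members the \emph{lifts of the edge}. If the edge lies in no triangle, then by (i) there is no element strictly between two consecutive lifts of it.

Since $\Gamma$ is connected, every element is above some lift and below some lift of each vertex. Given distinct vertices $u,v$, the lifts of $v$ that are incomparable with a fixed lift of $u$ are consecutive. Their number is finite, is symmetric in $u$ and $v$, and is zero exactly when $uv$ is an edge. The pair $uv$ is \emph{narrow} if this number is $1$, and \emph{wide} if it is at least $2$. If $x,y$ are incomparable lifts of a narrow pair, then $x-1<y<x+1$.

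\begin{lemma}\label{lem:orders}
\begin{enumerate}[(a)]
\item If $\Gamma$ is word-representable, then it has a periodic order.
\item If $uv$ is wide in a periodic order for $\Gamma$, then $\Gamma+uv$ has a periodic order, and $uv$ lies in no triangle of $\Gamma+uv$.
\item If $\Gamma$ has a periodic order, the edge $uv$ lies in no triangle, and $\Gamma-uv$ is connected, then $\Gamma-uv$ has a periodic order.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), repeat a uniform word representing $\Gamma$ infinitely in both directions, and label the successive copies of $v$ by $(v,i)$, $i\in\ZZ$. Declare $x<y$ whenever $x,y$ are lifts of adjacent vertices and $y$ occurs between $x$ and $x+1$, and take the transitive closure. The infinite word is a linear extension of this relation. If $x<y<x+1$, then the same holds for all translates, so the two vertices alternate and are adjacent.

For (b), choose lifts $x,y$ of $u,v$ with $y$ incomparable to both $x$ and $x+1$. Put $c_{2i}=x+i$ and $c_{2i+1}=y+i$. Consecutive terms are incomparable, so $c_j<c_l$ implies $l\geq j+2$. Now add the steps $c_j<c_{j+1}$ for all $j$. Cutting a path at the terms of this sequence, we see that a nontrivial path of old and new steps from $c_j$ to $c_l$ has $l>j$, and has $l=j+1$ only if it is a single new step. Hence there is no closed path, and the transitive closure is a partial order with no element strictly between $c_j$ and $c_{j+1}$. In particular, $u$ and $v$ have no common neighbor.

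Suppose that a path from some $z$ to $z+1$ uses a new step $c_j<c_{j+1}$. Moving its initial part to the end, translated by $1$, gives a path from $c_j$ to $c_{j+2}$ that begins with this step. That path must be $c_j,c_{j+1},c_{j+2}$. So $uv$ is the only new adjacency.

For (c), take the order generated by the steps of the other edges. If lifts $x,y$ of $u,v$ still satisfied $x<y<x+1$, a path from $x$ to $y$ would pass through a lift of a third vertex, and $uv$ would lie in a triangle.
\end{proof}

\subsection{Tours}
Fix a periodic order for $\Gamma$. An \emph{ideal} is a nonempty proper down-closed set, and $\dn x=\{y:y\leq x\}$. An ideal $I$ contains a last lift $(v,h_v(I))$ of each vertex $v$. Put
$$D_{uv}(I)=h_u(I)-h_v(I).$$
This quantity is invariant under translation of $I$. It attains its maximum over all ideals at $I$ if and only if the last lift of $v$ in $I$ is below the last lift of $u$ in $I$. If $uv$ is an edge, then $D_{uv}$ takes exactly two values.

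\begin{definition}
A \emph{tour} with \emph{period} $k\geq1$ and $s$ \emph{states} is a sequence of ideals $(I_t)_{t\in\ZZ}$ with $I_{t-1}\subseteq I_t$ and $I_{t+s}=I_t+k$. Its \emph{blocks} are the sets $B_t=I_t\setminus I_{t-1}$.
\end{definition}

We identify states, and blocks, whose indices differ by a multiple of $s$. Listing each block in an order compatible with $<$, periodically, gives an infinite word, which we call a \emph{word of the tour}. One period of it is a $k$-uniform word over $V$ in which adjacent vertices alternate. Two vertices $u,v$ alternate in it if and only if $D_{uv}$ takes only two values on the initial segments of the infinite word. Otherwise we call them \emph{separated}. The word represents $\Gamma$ if all nonadjacent pairs are separated.

Tours will be built by the following operation. Let $c\geq0$, let $r\geq 0$, and let $I_t\subseteq S_1\subseteq\dots\subseteq S_r\subseteq I_{t+1}+c$ be ideals. Then
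$$I_t,\ S_1,\ \dots,\ S_r,\ I_{t+1}+c,\ \dots,\ I_{t+s}+c$$
extends periodically to a tour with period $k+c$ and $s+r$ states. We say that $S_1,\dots,S_r$ are \emph{inserted with shift $c$}, and that $B_{t+1}$ is \emph{subdivided}. A translate of every old state remains a state. Taking $r=0$ simply increases the period.

\begin{definition}
A state $S$ is \emph{low for $u$} if, for every $z\neq u$, either $D_{uz}(S)$ is the maximum of $D_{uz}$ over all ideals, or $D_{uz}(S)\geq D_{uz}(S')+2$ for some state $S'$.
\end{definition}

Insertions preserve this property. A state $\dn x$, with $x$ a lift of $u$, is always low for $u$.

\begin{lemma}\label{lem:low}
The following hold whenever the sets named are states of a tour, up to translation.
\begin{enumerate}[(a)]
\item If $I$ is a state and $x\notin I$ is a lift of $u$, then $I\cup\dn(x+1)$ is low for $u$.
\item If $S$ is low for $b$, and $z$ is at distance $1$ or $2$ from $b$, then the last lift of $z$ in $S$ is below the last lift of $b$ in $S$.
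\item If $S$ is low for $b$, and $x$ is the last lift in $S$ of a neighbor $u$ of $b$, then $S\cup\dn(x+1)$ is low for $u$.
\item Suppose that $u$ has a low state and alternates with $z$ in a word of the tour. If a lift $y$ of $z$ occurs between the lifts $x$ and $x+1$ of $u$, then $y<x+1$. In particular, two alternating vertices that both have low states are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pass from $I$ to $I\cup\dn(x+1)$. If a lift of $z$ is added, then it is below $x+1$ and $D_{uz}$ is at its maximum. Otherwise $D_{uz}$ increases by at least $2$.

For (b), the function $D_{bz}$ takes at most three consecutive values, so either alternative in the definition puts it at its maximum.

For (c), let $S^+=S\cup\dn(x+1)$ and $z\neq u$. As in (a), we may assume that no lift of $z$ is added. Let $\mu$ be the maximum of $D_{ub}$. By (b), $D_{ub}(S)=\mu-1$, so $D_{uz}(S^+)=\mu+D_{bz}(S)$. On the other hand, $D_{uz}\leq\mu+D_{bz}$ on all ideals. Hence whichever alternative holds for $D_{bz}$ at $S$ holds for $D_{uz}$ at $S^+$. (For $z=b$ we have $D_{bb}=0$, and the first alternative holds.)

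For (d), the function $D_{uz}$ takes only two values on the initial segments, so the larger one must be its maximum over all ideals. This value is attained by the segment ending in $x+1$, in which $y$ is the last lift of $z$. Thus $y<x+1$. If $z$ also has a low state, then $x<y$ in the same way.
\end{proof}

\subsection{Adding vertices to a tour}
The graph $\Gamma$ will be obtained from $G$ by adding some edges, which have to be removed at the end. For the rest of this section, let $A$ be a set of disjoint edges of $\Gamma$, none of which lies in a triangle.

Suppose that $k\geq2$, that a $k$-uniform word represents $\Gamma$, and that the two ends of each edge of $A$ occur somewhere as consecutive letters. Exchanging two consecutive letters destroys their alternation and affects no other pair. One exchange for each edge of $A$ therefore gives a $k$-uniform word representing $\Gamma-A$. The next definition makes room for these exchanges.

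\begin{definition}
A state $I_t$ is \emph{ready} for $e\in A$ if there are consecutive lifts $y<x$ of $e$ such that $y,x\in B_t$ and $x$ is the only element of $I_t$ above $y$.

A tour is \emph{good for $T\subseteq V$} if each vertex of $T$ is assigned its own low state, and every $e\in A$ that meets $T$ is contained in $T$ and has an end whose state is ready for $e$.
\end{definition}

If $I_t$ is ready for $e$, then $B_t$ can be listed so as to end with $y,x$. In a good tour, different edges of $A$ use different blocks.

\begin{lemma}\label{lem:keep}
Consider an insertion with shift $c$ between consecutive states $I\subseteq J$ of a tour that is good for $T$. Suppose that the state now preceding $J+c$ is the union of $I$ and sets $\dn p$, where each $p$ is a lift of a vertex outside $T$. Then the new tour is good for $T$.
\end{lemma}

\begin{proof}
Only the readiness of $J$ is in question. Let it be witnessed by $y<x$. Then $y+c\notin I$. If $y+c\leq p$ for one of the given elements $p$, then $p\in\{y+c,x+c\}$, because $p\in J+c$. This is impossible, since $x$ and $y$ are lifts of vertices in $T$.
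\end{proof}

A set of vertices outside $T$ is \emph{available} if it contains both ends or neither end of each edge of $A$. To \emph{add} such a set is to make an insertion with one new state for each of its vertices, such that the new tour is good for the enlarged set $T$.

\begin{lemma}\label{lem:chain}
Let $I\subseteq J$ be consecutive states of a tour that is good for $T$. Let $z_1<\dots<z_r$ be lifts of distinct vertices that form an available set. If $z_1\notin I$ and $z_r+1\in J+c$, then these vertices can be added with shift $c$.
\end{lemma}

\begin{proof}
Insert the states $S_j=I\cup\dn(z_j+1)$. They are low by Lemma~\ref{lem:low}(a), and Lemma~\ref{lem:keep} applies. Let $e\in A$ join two of the new vertices, let $z_j$ be the earlier of their two lifts in the chain, and let $y$ be the lift of $e$ with $z_j<y<z_j+1$. Then $y\notin I$. No element lies strictly between $y$ and $z_j+1$, and $y$ is not of the form $z_i+1$ with $i<j$. Hence $y$ first appears in $S_j$, and $S_j$ is ready for $e$.
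\end{proof}

\begin{lemma}\label{lem:edge}
Let $uv$ be an edge whose ends form an available set, in a tour that is good for $T$. Then $u$ and $v$ can be added with shift $1$ in each of the following cases, by subdividing $B_{t+1}$.
\begin{enumerate}[(a)]
\item The block $B_{t+1}$ contains two lifts of $uv$.
\item The state $I_t$ is low for a neighbor $b\in T$ of $u$, and $y\in I_{t+1}$. Here $x$ is the last lift of $u$ in $I_t$, and $y$ is the lift of $v$ with $x<y<x+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), the block contains two consecutive lifts of $uv$, and Lemma~\ref{lem:chain} applies to them.

In case (b), insert $I_t\cup\dn(x+1)$ and $I_t\cup\dn(y+1)$. They lie in $I_{t+1}+1$, and they are low for $u$ and $v$ by two applications of Lemma~\ref{lem:low}(c). Lemma~\ref{lem:keep} applies. Suppose that $uv\in A$, and let $p$ be the last lift of $b$ in $I_t$. We have $p<x+1$, because $p$ and $x+1$ are comparable and $x+1\notin I_t$. If $y\in I_t$, then Lemma~\ref{lem:low}(b) gives $y<p<x+1$, which is impossible as $uv$ lies in no triangle. So $y\notin I_t$, and the first new state is ready for $uv$.
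\end{proof}

Note that one period of a tour contains $2k$ lifts of any given edge. Thus case (a) occurs whenever $s<2k$. The proof of Theorem~\ref{thm:main} has to work with $s=2k$ and $s=2k+1$, where counting alone is not enough.

\section{A decomposition into edges and odd cycles}
\label{sec:decomp}

The following proposition combines Lemma~\ref{lem:orders} with two standard ideas from matching theory: packings by edges and odd cycles, due to Tutte~\cite{Tut}, and the alternating forests of Edmonds~\cite{Edm}. Matchings were used to bound the dimension of a poset by Trotter and Wang~\cite{TW}.

\begin{proposition}\label{prop:decomp}
Let $G$ be a connected word-representable graph on $V$, where $|V|\geq2$. There exist a set $A$ of nonedges of $G$, a periodic order for $\Gamma=G+A$, a partition $V=N\sqcup F\sqcup X$, and a family of vertex-disjoint edges and odd cycles of $\Gamma$ (the \emph{pieces}) whose vertices form $X$, such that the following hold.
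\begin{enumerate}[(a)]
\item The edges of $A$ are disjoint, none lies in a triangle of $\Gamma$, and each is an edge of a piece.
\item Any two vertices from different cycle pieces form a narrow pair.
\item Any two vertices of $N$ form a narrow pair, and all neighbors of vertices of $N$ lie in $F$.
\item Either $N=F=\emptyset$ or $|N|>|F|\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{configuration} consists of a set $A$ of nonedges, a periodic order for $\Gamma=G+A$, and a family of vertex-disjoint edges and odd cycles of $\Gamma$, called members. We require that no edge of $A$ lie in a triangle, that each be an edge of a member, and that no member have two edges from $A$. By Lemma~\ref{lem:orders}(a), a configuration exists. By Lemma~\ref{lem:orders}(b) and (c), when changing the family we may turn one wide pair into a new edge of $A$, and we may discard edges of $A$ that are no longer used. Choose a configuration that covers as many vertices as possible, then has as few cycles as possible, and then has $|A|$ as small as possible.

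If two cycles contained an adjacent or wide pair $uv$, one vertex in each, we could replace them by $uv$ and perfect matchings of the two remaining paths. This would reduce the number of cycles, so (b) holds.

Call the members that are edges of $G$ \emph{plain}. Start with the uncovered vertices as roots, and call them \emph{outer}. As long as some outer vertex $x$ is adjacent to an end $y$ of a plain member $yy'$ outside the current forest, attach the path $xyy'$, and call $y$ \emph{inner} and $y'$ \emph{outer}. When this stops, let $N$ and $F$ be the sets of outer and inner vertices, and let the pieces be the members outside the forest. No edge of $A$ meets the forest. By exchanging edges along the path from its root, any outer vertex can be left uncovered in place of that root.

Suppose that two outer vertices $x,x'$ are adjacent or form a wide pair. If they lie in different trees, uncover both and use $xx'$ as a member. If they lie in the same tree, then the last common vertex $z$ of their paths from the root is outer. Uncover $z$, and use the odd cycle formed by $xx'$ and the paths from $z$ to $x$ and $x'$. In both cases more vertices are covered, a contradiction. So all pairs in $N$ are narrow.

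Now suppose that an outer vertex $x$ has a neighbor $y$ in a piece. The piece is not plain, since the forest is maximal. Uncover $x$ and use $xy$ as a member. If the piece is a cycle, match up its other vertices, and more vertices are covered. If the piece is an edge of $A$, discard it. Then the numbers of covered vertices and of cycles are unchanged, and $|A|$ is smaller. Both are contradictions, so (c) holds.

Finally, $|N|-|F|$ is the number of roots, and every root has a neighbor. This gives (d), and (a) holds by construction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

If $k\geq2$, then concatenating $k$-uniform words for the components of a graph gives a $k$-uniform word for the graph. In view of Theorem~\ref{thm:known}(a), we may thus assume that $G$ is connected and $n\geq6$. If $n$ is even, then replace every copy of some letter $v$ in a representing word by $vv'$, where $v'$ is a new letter. This gives a connected word-representable graph on $n+1$ vertices that contains $G$ as an induced subgraph, and the required bound is the same for both graphs. So we assume that $n\geq7$ is odd.

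Apply Proposition~\ref{prop:decomp}. From now on, adjacency refers to $\Gamma$. It suffices to represent $\Gamma$ by a word of period $k$, where $2\leq k\leq(n-1)/2$, in which the ends of each edge of $A$ occur consecutively somewhere. The set $T$ will be enlarged by whole pieces, so the pieces outside $T$ are always available.

We say that a tour is \emph{exact for $T$} if it is good for $T$, has exactly $|T|$ states, and each state is a union of sets $\dn p$ with $p$ a lift of a vertex of $T$. The insertions in Lemmas~\ref{lem:chain} and~\ref{lem:edge} preserve exactness, as does increasing the period.

\subsection{The odd cycles}

\begin{lemma}\label{lem:cycles}
Let $T$ be the set of vertices of the cycle pieces. If $T\neq\emptyset$, then there is a tour of period $\lfloor|T|/2\rfloor$ that is exact for $T$.
\end{lemma}

\begin{proof}
Walking around a cycle piece of length $\ell$ gives a chain of steps $(x_i)_{i\in\ZZ}$ with $x_{i+\ell}=x_i+w$ for some $w\geq1$. The opposite direction gives the chain $(x_{-i}+i)_{i\in\ZZ}$, for which $w$ is replaced by $\ell-w$. Choose the direction with $w\leq(\ell-1)/2$.

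For the first cycle, take the tour with states $\dn x_i$, which has period $w$. If $x_i<x_{i+1}$ are lifts of an edge $e\in A$, then $x_{i+1}-1\not\leq x_{i-1}$, since nothing lies strictly between $x_{i+1}-1$ and $x_i$, and $\ell\geq3$. So $\dn x_i$ is ready for $e$, and the tour is exact for this cycle.

Any further cycle can be added with shift $w+1\leq(\ell+1)/2$. Indeed, if $I\subseteq J$ are consecutive states with $x_0\in J\setminus I$, then $x_{\ell-1}+1<x_0+w+1\in J+w+1$, and Lemma~\ref{lem:chain} applies to $x_0<\dots<x_{\ell-1}$.

We claim that two further cycles, of lengths $\ell,\ell'$ and with chains $(x_i)$, $(y_j)$ and parameters $w,w'$, can be added with total shift at most $(\ell+\ell')/2$. By the preceding paragraph, we may assume that $w=(\ell-1)/2$ and $w'=(\ell'-1)/2$. Pairs between the two cycles are narrow, so there is a unique integer $\varphi(m)$ for which $y_m$ is incomparable with $x_{-m}+\varphi(m)$. By periodicity,
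$$\varphi(2\ell\ell')-\varphi(0)=2(w\ell'+w'\ell)=2\ell\ell'-\ell-\ell'>\ell\ell'.$$
Hence $\varphi(m+1)-\varphi(m-1)\geq2$ for some $m$. After reindexing both chains and translating one of them, we have $\varphi(-1)=-1$ and $\varphi(1)\geq1$. Therefore
$$y_{-1}<x_1\qquad\text{and}\qquad x_{-1}<y_1.$$
These relations are symmetric in the two cycles. So we may assume that there are consecutive states $I\subseteq J$ with $x_0\in J\setminus I$ and $y_0\in J$.

Add $x_0<\dots<x_{\ell-1}$ with shift $w+1$ as above. The last new state is $S=I\cup\dn(x_{-1}+w+1)$, and it is followed by $J+w+1$. Now $y_1+w\notin I$, because $y_1+w>x_{-1}+1>x_0$. Also $y_1\not\leq x_{-1}+1$, because $x_{-1}<y_1$ and the two vertices are not adjacent. Thus $y_1+w\notin S$. On the other hand,
$$y_{\ell'}+w+1=y_0+w+w'+1\in(J+w+1)+w'.$$
By Lemma~\ref{lem:chain}, the chain $y_1+w<\dots<y_{\ell'}+w$ can be added after $S$ with shift $w'$. The total shift is $w+w'+1=(\ell+\ell')/2$, as claimed.

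Add the cycles after the first in pairs, with at most one added alone. The resulting period is at most $\lfloor|T|/2\rfloor$, and we increase it if necessary.
\end{proof}

\subsection{The case $X=V$}
Since $n$ is odd, the number of cycle pieces is odd. Lemma~\ref{lem:cycles} gives an exact tour with $s=2k+1$. The next lemma maintains this equation until all vertices have been added.

\begin{lemma}\label{lem:progress}
Suppose that $X=V$, that $T\neq V$ is a union of pieces containing all the cycles, and that some tour with $s=2k+1$ is exact for $T$. Then, for some $r\in\{1,2,3\}$, there are $r$ edge pieces outside $T$ that can be added with shift $r$.
\end{lemma}

\begin{proof}
Call the edge pieces outside $T$ \emph{waiting}. We may assume that Lemma~\ref{lem:edge} applies to none of them. By part (a) of that lemma, and since $s=2k+1$, each waiting edge has one lift in every block, except for a single block that has none. Call this its \emph{missing} block.

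Suppose that an end $u$ of a waiting edge has a neighbor $b\in T$, and let $I_t$ be the state assigned to $b$. Since Lemma~\ref{lem:edge}(b) does not apply, we have:
\begin{equation}\label{eq:missing}
\text{$B_{t+1}$ is missing, and the last lift of the edge in $I_t$ is a lift of $u$.}
\end{equation}
The missing block determines $t$ modulo $s$, and hence determines $u$. So at most one end of each waiting edge has a neighbor in $T$.

By exactness, a lift $x\in B_t$ of a vertex outside $T$ is not maximal in $I_t$. Hence:
\begin{equation}\label{eq:up}
\text{there is a step $x<y$ with $y\in B_t$.}
\end{equation}

\emph{Suppose that $k\geq2$.} Take a waiting edge, and an end $u$ with no neighbor in $T$. There are $k$ lifts of $u$ in a period, so one of them, say $x\in B_t$, is such that $B_{t-1}$ is not missing. Thus the preceding lift $x^-$ of the edge lies in $B_{t-1}$. Take $y$ as in~\eqref{eq:up}. It is a lift of a waiting edge, and this is a different edge because $x$ and $y$ lie in the same block. Let $y^+$ be the next lift of this second edge. Then $y^+-1<y$ and $y^+-1\notin B_t$, so $y^+-1\in I_{t-1}$. The chain
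$$x^-<x<y<y^+$$
has $x^-\notin I_{t-2}$ and $y^++1\in I_{t-1}+2$. By Lemma~\ref{lem:chain}, both edges can be added with shift $2$.

\emph{Suppose that $k=1$}, so that $s=3$. If a waiting edge has missing block $B_j$, call its lifts in $B_{j+1}$ \emph{early} and its lifts in $B_{j+2}$ \emph{late}, with indices modulo $3$. By~\eqref{eq:missing}, a lift of a vertex with a neighbor in $T$ is late. Given an early lift $p$, choose $q\geq p$ maximal among the lifts of vertices outside $T$ in the same block. By~\eqref{eq:up}, the vertex of $q$ has a neighbor in $T$. So $q$ is late and $q>p$.

Start with a late lift $q_1\in B_t$. The next lift $p_1$ of its edge is early and lies in $B_{t+2}$. Choose a late lift $q_2>p_1$ in $B_{t+2}$, and repeat. This gives a chain
$$q_1<p_1<q_2<p_2<q_3<p_3$$
with $q_i\in B_{t+2i-2}$ and $p_i\in B_{t+2i}$. The three edges are distinct, since their late lifts lie in different blocks modulo $3$. We have $q_1\notin I_{t-1}$ and $p_3+1\in I_{t+9}=I_t+3$. By Lemma~\ref{lem:chain}, all three edges can be added with shift $3$.
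\end{proof}

Applying Lemma~\ref{lem:progress} repeatedly gives a tour of period $(n-1)/2$ that is good for $V$. List the blocks so that, for each edge of $A$, the block of its ready state ends with two consecutive lifts of that edge. By Lemma~\ref{lem:low}(d), this word represents $\Gamma$, which completes the case $X=V$.

\subsection{The case $|N|>|F|\geq1$}
Here the vertices of $N$ will not get low states. We construct a word of period
$$k=|F|+\lceil|X|/2\rceil.$$
Since $n\geq2|F|+|X|+1$ and $n$ is odd, $k\leq(n-1)/2$. If $X=\emptyset$ and $F$ is a clique, then $A=\emptyset$ and $G$ is split, so $\RR(G)\leq3\leq(n-1)/2$ by Theorem~\ref{thm:known}(b). We exclude this situation, and then $k\geq2$.

The following operation isolates the neighborhood of a vertex, as in the $2$-uniform words of~\cite{HKP}, but it uses only one additional copy of each letter. Let $p$ be a lift of $f\in F$, and let $I\subseteq J$ be consecutive states with $p\in J\setminus I$. Put
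$$L=I\cup\dn(p+1),\qquad H=L\setminus\{z:z\geq p\}.$$
Then $I\subseteq H\subseteq L\subseteq J+1$. To \emph{open} $f$ is to insert $H$ and $L$ with shift $1$. If $p+1\in J$, then shift $0$ suffices. The state $L$ is low for $f$, and Lemma~\ref{lem:keep} applies when $f\notin T$.

The block $L\setminus H=\{z:p\leq z\leq p+1\}$ is the \emph{window} of $f$. It consists of $p$, $p+1$ and one lift of each neighbor of $f$. So $D_{fz}(L)=D_{fz}(H)+2$ for every nonneighbor $z$, and $f$ is separated from all its nonneighbors.

Two comparable elements strictly between $p$ and $p+1$ are lifts of adjacent vertices. Hence, by Proposition~\ref{prop:decomp}(c), the lifts from $N$ in the window are incomparable with one another and with the lifts from $X$. The window can therefore be listed \emph{properly}, that is, with the lifts from $N$ appearing consecutively, in any prescribed order, and before all lifts from $X$. To do so, begin with the elements that lie below some lift from $N$ in the window.

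\medskip\noindent\emph{Step 1: a tour that is good for $X$.}
First suppose that $X\neq\emptyset$, and fix $f\in F$.

If there are cycle pieces, take the tour from Lemma~\ref{lem:cycles}, increase its period to $\lceil|T|/2\rceil$, and open $f$. If there are none, take lifts $x<y<x+1$ of an edge piece, and the tour of period $1$ with states $\dn x$ and $\dn y$. By symmetry between the two ends, we may assume that a lift $p$ of $f$ lies in $\dn y\setminus\dn x$. Open $f$ there. If the edge is in $A$, then $x\not<p$, so $x+1\notin L$, and the state $\dn(y+1)$ that follows $L$ is ready for the edge.

In either case, put $f$ into $T$ and assign it the state $L$. We have a good tour with $s\leq2k'$, where $k'$ is its current period. We now add the remaining edge pieces one at a time, each with shift $1$ and without subdividing the window. This maintains $s\leq2k'$.

Let $uv$ be such an edge. If a block other than the window contains two of its $2k'$ lifts, use Lemma~\ref{lem:edge}(a). Otherwise the window contains a lift of the edge, say a lift $x$ of $u$. Then $u$ is a neighbor of $f$, and $x$ is its last lift in $L$. Let $y$ be the next lift of the edge. If $y$ did not belong to the state following $L$, then the block following the window would have no lift of the edge, and the window would have at most one lift of each end. If it had only $x$, there would be at most $s-1<2k'$ lifts in a period, which is impossible. If it also had the lift $y-1$ of $v$, then $v$ would be a neighbor of $f$, with $y-1$ its last lift in $L$ and with the next lift $x$ of the edge already in $L$. So Lemma~\ref{lem:edge}(b) applies at $L$, either as stated or with $u$ and $v$ interchanged.

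We end with a tour of period $\lceil|X|/2\rceil+1$ that is good for $X$ and in which one vertex of $F$ has a window.

Now suppose that $X=\emptyset$. Choose nonadjacent $f,g\in F$ and a lift $p$ of $f$. The sets $L=\dn(p+1)$ and $H=L\setminus\{z:z\geq p\}$ are the states of a tour of period $2$, in which $L\setminus H$ is a window of $f$. The other block contains two lifts of $g$, so $g$ can be opened with shift $0$. This gives a tour of period $2$ in which two vertices of $F$ have windows.

\medskip\noindent\emph{Step 2: a word.}
Say that $f\in F$ is \emph{finished} in a word if the following hold.
\begin{enumerate}[(i)]
\item The vertex $f$ is separated from each of its nonneighbors.
\item Any two neighbors of $f$ in $N$ are separated.
\item For any neighbors $a\in N$ and $z\in X$ of $f$, there is a lift $p$ of $f$ such that, between $p$ and $p+1$, the lift of $a$ precedes the lift of $z$.
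\end{enumerate}
Observe that two neighbors of $f$ are separated if they appear in opposite orders in two intervals between consecutive copies of $f$.

List the blocks of the tour from Step~1, listing the windows properly and ending the block of each ready state with the two consecutive lifts of its edge. For each of the one or two opened vertices in turn, rearrange the lifts from $N$ in its window into the order opposite to that in which their translates by $1$ occur. The period is at least $2$, so those translates are not moved. If a second rearrangement affects the relative order of two vertices, then it also separates them. So the opened vertices are now finished.

Treat the other vertices $f\in F$ one at a time. Regard the current word as a tour whose blocks are single letters, and open $f$ at one of its lifts. List the new window properly, with the lifts from $N$ in the order opposite to their order in the old word, and list the other two new blocks in any compatible way. A translate of every old initial segment is an initial segment of the new word. Hence $f$ is finished, finished vertices stay finished, and low states persist. Only one copy of $f$ in each period has been replaced, so the ends of each edge of $A$ still occur consecutively.

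The final word has period $|F|+\lceil|X|/2\rceil$. In it, every vertex of $F$ is finished and every vertex of $X$ has a low state.

\medskip\noindent\emph{Step 3: the word represents $\Gamma$.}
Suppose that two nonadjacent vertices $a,z$ alternate. By (i), neither is in $F$. By Lemma~\ref{lem:low}(d), they are not both in $X$. So let $a\in N$ and $z\in N\cup X$.

Take a lift $x$ of $a$, and let $y$ be the lift of $z$ that occurs between $x$ and $x+1$. If $z\in X$, then $x<y$ by Lemma~\ref{lem:low}(d). If $z\in N$, then the pair is narrow, so $x$ is comparable with $y$ or with $y-1$. After interchanging $a$ and $z$ if necessary, we again have $x<y$.

Let $x<p$ be the first step of a path from $x$ to $y$. Then $p$ is a lift of a neighbor $f\in F$ of $a$, so $p\neq y$ and $x<p<y$. Since $a$ and $z$ alternate, for every $i\in\ZZ$ the elements
$$p+i,\quad y+i,\quad x+i+1,\quad p+i+1$$
occur in this order in the word. Thus $f$ and $z$ alternate, and by (i) they are adjacent. Moreover, between any two consecutive copies of $f$, the copy of $z$ precedes the copy of $a$. This contradicts (ii) if $z\in N$, and (iii) if $z\in X$.

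Hence the word represents $\Gamma$. This completes the proof of Theorem~\ref{thm:main}.

\section{Remarks}

\subsection{Graphs of even order}
For even $n$, we have not determined which of $n/2-1$ and $n/2$ is the maximum. According to~\cite{AGKZ}, the larger value occurs for $n=6$ and the smaller for $n=8$.

\begin{question}
Does every word-representable graph on an even number $n\geq8$ of vertices satisfy $\RR(G)\leq n/2-1$?
\end{question}

\subsection{Extremal graphs}
Applied to a comparability graph with an apex, Theorem~\ref{thm:main} gives Hiraguchi's inequality for posets with an even number of elements. It does not identify the graphs for which equality holds. The computations in~\cite{AGKZ} show that there are $39$ such connected graphs on $7$ vertices and two on $9$ vertices.

\begin{question}
Is $G_m$, for all sufficiently large $m$, the only word-representable graph on $2m+1$ vertices with representation number $m$?
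\end{question}

\begin{thebibliography}{99}
\bibitem{AGKZ} \"Ozg\"ur Akg\"un, Ian Gent, Sergey Kitaev, and Hans Zantema, Solving computational problems in the theory of word-representable graphs. \textit{J. Integer Seq.} \textbf{22} (2019), Article 19.2.5. \texttt{arXiv:1808.01215}.
\bibitem{CD} Matthew J. Colbrook and Catherine Drysdale, Crown graphs maximise the representation number of bipartite graphs. \texttt{arXiv:2609.35842}.
\bibitem{DMR} Mike Develin, Matthew Macauley, and Victor Reiner, Toric partial orders. \textit{Trans. Amer. Math. Soc.} \textbf{368} (2016), 2263--2287.
\bibitem{DMK} Tithi Dwary, Khyodeno Mozhui, and K. V. Krishna, Representation number of word-representable split graphs. arXiv preprint, 2025.
\bibitem{Edm} Jack Edmonds, Paths, trees, and flowers. \textit{Canad. J. Math.} \textbf{17} (1965), 449--467.
\bibitem{Gal} Pavel Galashin, $P$-associahedra. \textit{Selecta Math. (N.S.)} \textbf{30} (2024).
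\bibitem{GKP} Marc Glen, Sergey Kitaev, and Artem Pyatkin, On the representation number of a crown graph. \textit{Discrete Appl. Math.} \textbf{244} (2018), 89--93.
\bibitem{HKP} Magn\'us M. Halld\'orsson, Sergey Kitaev, and Artem Pyatkin, Semi-transitive orientations and word-representable graphs. \textit{Discrete Appl. Math.} \textbf{201} (2016), 164--171.
\bibitem{HHMO} Zion Hefty, Paul Horn, Colby Muir, and Andrew Owens, Word-representation numbers of graphs: Bottlenecks and bounds. \textit{J. Combin. Theory Ser. A} \textbf{223} (2026), Paper No. 106215.
\bibitem{Hir} Toshio Hiraguchi, On the dimension of partially ordered sets. \textit{Sci. Rep. Kanazawa Univ.} \textbf{1} (1951), 77--94.
\bibitem{KM} Sergey Kitaev and Ryan R. Martin, The edit distance of word-representable and comparability graphs. \texttt{arXiv:2605.18308}.
\bibitem{KP} Sergey Kitaev and Artem Pyatkin, On representable graphs. \textit{J. Autom. Lang. Comb.} \textbf{13} (2008), no. 1, 45--54.
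\bibitem{Tro} William T. Trotter, \textit{Combinatorics and Partially Ordered Sets: Dimension Theory}. Johns Hopkins University Press, Baltimore, 1992.
\bibitem{TW} William T. Trotter and Ruidong Wang, Dimension and matchings in comparability and incomparability graphs. \textit{Order} \textbf{33} (2016), 101--119.
\bibitem{Tut} William T. Tutte, The $1$-factors of oriented graphs. \textit{Proc. Amer. Math. Soc.} \textbf{4} (1953), 922--931.
\end{thebibliography}

\end{document}
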